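# SynNNF means no dead ends: a short proof of the synthesis and characterization theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akshay, Arora, Chakraborty, Krishna, Raghunathan and Shah [1] introduced the normal form SynNNF. They showed that it admits polynomial-time quantifier elimination and Skolem function synthesis, and they characterized when the two procedures are correct. We derive these results from one observation about a greedy walk on binary strings, using no outside result. The proof also shows that one printed equivalence must be restricted to realizable inputs, as it is in its original proof. A final section gives short proofs of the succinctness and refinement theorems of [1].

## 1. The theorem

A *specification* F(X,Y) has outputs X = (x₁,…,xₙ) and inputs Y. It is given as an NNF circuit: a directed acyclic graph of binary ∧ and ∨ gates whose leaves are literals or constants. Its size |F| is its number of nodes.

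A *solution* for an input y is an x with F(x,y) = 1. The input y is *realizable* if it has a solution. A *Skolem vector* is a function of Y that returns a solution for every realizable input.

For 0 ≤ i ≤ n, let Rᵢ(xᵢ₊₁,…,xₙ,Y) be the circuit obtained from F by replacing every leaf xⱼ or ¬xⱼ with j ≤ i by the constant 1. Thus R₀ = F, and each Rᵢ is obtained in linear time. We write an assignment to xᵢ₊₁,…,xₙ as a string s of length n−i. For 1 ≤ i ≤ n, put

$$\zeta_i(s,y)=R_i(s,y)\wedge\neg R_{i-1}(1s,y)\wedge\neg R_{i-1}(0s,y).$$

The circuit F is in **SynNNF** if every ζᵢ is identically 0. The **GACKS vector** Ψ = (ψ₁,…,ψₙ) is defined, for i = n,…,1, by

$$\psi_i(y)=R_{i-1}\bigl(1\,\psi_{i+1}(y)\cdots\psi_n(y),\;y\bigr).$$

These are the definitions of [1]. Its formulas $\alpha_i^{11}$, $\alpha_i^{10}$ and $\alpha_i^{01}$ are our Rᵢ(s,y), Rᵢ₋₁(1s,y) and Rᵢ₋₁(0s,y). Its reduct $[\widehat F]_{i+1}[\overline X_{i+1}^n\mapsto\neg X_{i+1}^n]$ is also Rᵢ.

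By the main theorem of [1] we mean its Theorem 1 together with its strengthening, Theorem 3.

**Theorem A.** *Let F be any NNF specification.*

**(a)** *F is in SynNNF if and only if Rᵢ ≡ ∃x₁…∃xᵢ F for all i.*

**(b)** *Ψ is a Skolem vector if and only if ζᵢ(ψᵢ₊₁(y)⋯ψₙ(y), y) = 0 for all i and all realizable y.*

**(c)** *If F is in SynNNF, then Ψ is a Skolem vector. A circuit for Ψ can be built in O(n|F|) time and space.*

Part (a) is Theorems 1(i) and 3(i) of [1]. Part (c) is Theorem 1(ii), where the stated time bound is O(n²|F|). Part (b) is Theorem 3(ii). The word "realizable" occurs in the proof in [1] but not in the printed statement. Section 4 shows that the equivalence is false without it.

## 2. Previous proofs and what is new

Replacing literals by 1 is Darwiche's method of quantification for decomposable circuits [3]. Akshay, Chakraborty, Goel, Kulal and Shah [2] used it to define Ψ and proved a sufficient condition for correctness. The proof of Theorem A in [1] has four separate parts:

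1. An induction on quantified formulas, adapted from [2], gives the forward direction of (a).
2. A monotonicity argument at an offending index gives the converse of (a). It is repeated for the forward direction of (b).
3. A backward induction, using (a) and the self-substitution method for Skolem functions, gives (c).
4. The converse of (b) uses the error-formula theorem of John et al. [4], a maximal index of failure, and a recursive analysis with five cases (1, 2, 3(a), 3(b), 3(c)).

Shah, Bansal, Akshay and Chakraborty [5] later proved polynomial-time synthesis for the larger class SAUNF, using circuit transformations and self-substitution. I know of no earlier proof of the whole of Theorem A simpler than that of [1]. The subject is also treated in [6], whose text I have not been able to compare.

**What is new** is the derivation of all of Theorem A from one claim with a two-sentence proof. It needs no error formula, self-substitution lemma, extremal index or recursive case analysis. The largest saving is in (b), and (c) becomes a special case of (b). Section 4 also identifies exactly what the printed version of (b) characterizes.

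The idea of search without dead ends is classical in constraint satisfaction; see Freuder [7]. The point here is that ζᵢ is exactly the test for a dead end.

## 3. Proof of Theorem A

Fix an input y. Call a string s of length n−i **live** if Rᵢ(s,y) = 1. The live strings of length n are the solutions. Replacing leaves of an NNF circuit by 1 cannot lower its value, so

$$\text{every suffix of a live string is live.}\tag{∗}$$

Call a live string s of length less than n a **dead end** if neither 0s nor 1s is live. This is exactly the condition ζᵢ(s,y) = 1. By (∗), a dead end is not a suffix of any solution.

The **greedy walk** repeatedly replaces its current string s by 1s if 1s is live, and by 0s otherwise, until the length is n. By the definition of Ψ, the walk from the empty string visits the strings ψᵢ₊₁(y)⋯ψₙ(y) and ends at Ψ(y).

> **Claim.** A greedy walk that starts at a live string ends at a solution if and only if it visits no dead end.

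If the walk visits no dead end, every step preserves liveness, so it ends at a solution. If it visits a dead end, that dead end is a suffix of the final string, which therefore is not a solution.

**(a)** The identities in (a) say that, for every y, the live strings are exactly the suffixes of solutions. Suffixes of solutions are always live, by (∗). If there are no dead ends, the Claim extends every live string to a solution. If there is a dead end, it is a live string that is not a suffix of a solution.

**(b)** For realizable y, the empty string is live by (∗). Apply the Claim to it.

**(c)** Correctness follows from (b), since every ζᵢ vanishes. To build Ψ, take one copy of F for each i = n,…,1. As the definition of ψᵢ prescribes, replace each X-literal in copy i by a constant, by the output of an earlier copy, or by the negation of such an output. Each copy costs O(|F|) time and space. If NNF is wanted, build each copy together with its De Morgan dual, which doubles the cost. ∎

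## 4. The restriction to realizable inputs

Read literally, Theorem 3(ii) of [1] says that Ψ is a Skolem vector if and only if

$$\zeta_i\bigl(\psi_{i+1}(y)\cdots\psi_n(y),\,y\bigr)=0\quad\text{for all } i \text{ and all } y.\tag{U}$$

The "if" direction follows from Theorem A(b). The "only if" direction fails already for n = 1. Take

$$F=(x_1\vee y_1)\wedge(\neg x_1\vee y_2).$$

Here ψ₁ = y₂, and F(ψ₁,Y) ≡ y₁ ∨ y₂ ≡ ∃x₁F, so ψ₁ is a Skolem function. But ζ₁ ≡ ¬y₁ ∧ ¬y₂ holds at the unrealizable input (0,0). The proof in [1] begins by fixing a realizable input, so Theorem A(b) is the statement that it addresses.

The Claim also gives the exact meaning of (U).

**Proposition.** *Condition (U) holds if and only if Ψ is a Skolem vector and Rₙ ≡ ∃X F.*

*Proof.* If Rₙ(y) = 0, then by (∗) no string is live, so there are no dead ends. If Rₙ(y) = 1, the Claim applies to the empty string. Hence (U) says that Rₙ(y) ≤ F(Ψ(y),y) for all y. We always have

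$$F(\Psi(y),y)\ \le\ \exists X\,F(X,y)\ \le\ R_n(y),$$

so (U) says that both of these inequalities are equalities. ∎

## 5. Succinctness and refinement

Theorem A does not depend on this section. Here we prove the other two structural theorems of [1]. We do not treat its compiler C2Syn.

### 5.1 Succinctness

An NNF circuit is a **wDNNF** if no ∧-gate has a literal below one child and the negation of that literal below the other. Every DNNF and dDNNF is a wDNNF by definition. An FBDD or ROBDD becomes a DNNF in linear time: write each decision node as (z ∧ high) ∨ (¬z ∧ low). The following therefore implies Theorem 2 of [1].

**Theorem B.**

**(i)** *Every wDNNF is in SynNNF.*

**(ii)** *For every positive multiple k of 6, some SynNNF specification has 64k+1 variables and size O(k²), while every equivalent wDNNF has at least 2ᵏ nodes.*

**(iii)** *Unless the polynomial hierarchy collapses, some polynomial-size family of NNF specifications has no equivalent polynomial-size family in SynNNF.*

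In [1], part (ii) takes three separate arguments, two of which use complexity assumptions. An unconditional separation can already be assembled from later work: the DNNF lower bounds of Bova, Capelli, Mengel and Slivovsky [8], and de Colnet and Mengel's conversion of wDNNFs for constant-weight functions into DNNFs [9].

We give a direct proof instead. It uses the standard balanced-gate exchange argument from monotone circuit complexity (see Jukna [10]) and the Gilbert–Varshamov argument for linear codes. The device x₁ ∨ f is from [1], and (iii) follows the approach of [1, 2].

*Proof.* Unfold the circuit into a tree. A **certificate** is a subtree obtained by keeping the root, both children of each kept ∧-node and exactly one child of each kept ∨-node, such that no kept leaf is the constant 0. An assignment satisfies the circuit exactly when it satisfies all the literals of some certificate.

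In a wDNNF, the literals of every certificate are consistent. Otherwise two complementary leaves would have an ∧-node as their lowest common ancestor.

**(i)** Suppose s is live for y. Then some certificate has no literal falsified by (s,y). Its remaining literals are consistent, so s extends to a solution. Hence there are no dead ends.

**(ii)** *The lower bound.* Let 𝒜 be a family of k-element sets of variables in which distinct members share fewer than k/3 elements. Identify a set with the assignment that makes exactly its members true. We show that a wDNNF whose set of models is 𝒜 has at least |𝒜| nodes.

For a certificate T, let P(T) be the set of variables occurring positively in T. By consistency, P(T) satisfies T, so P(T) ∈ 𝒜. For each A ∈ 𝒜, choose a certificate $T_A$ satisfied by A. Then $P(T_A)\subseteq A$, and both sets have size k, so $P(T_A)=A$.

Let $g_A$ be a lowest node of $T_A$ whose subtree contains at least k/3 distinct positive variables. This node is a leaf or has at most two children, so its subtree contains at most 2k/3 such variables. Thus at least k/3 elements of A occur positively outside that subtree.

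Suppose $g_A$ and $g_B$ are copies of the same circuit node. In $T_A$, replace the subtree at $g_A$ by the subtree of $T_B$ at $g_B$. The result is a certificate T. The set P(T) ∈ 𝒜 shares at least k/3 elements with each of A and B, so A = P(T) = B. Distinct members of 𝒜 therefore give distinct circuit nodes.

*The family.* Let M be a uniformly random k × (k/6) matrix over the field 𝔽₆₄. For fixed u ≠ 0, the vector Mu is uniform. It has at least k/3 zero coordinates with probability at most

$$2^k\cdot 64^{-k/3}=2^{-k}.$$

There are 2ᵏ − 1 nonzero vectors u. So we can fix M such that Mu has fewer than k/3 zeros for every u ≠ 0.

Use one variable for each pair in {1,…,k} × 𝔽₆₄, and let 𝒜 consist of the sets

$$A_u=\{(j,(Mu)_j):1\le j\le k\},\qquad u\in\mathbb F_{64}^{k/6}.$$

For u ≠ v, the size of $A_u\cap A_v$ is the number of zeros of M(u−v), which is less than k/3. In particular, |𝒜| = 2ᵏ.

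An NNF circuit f of size O(k²) recognizes 𝒜. It checks that exactly one variable is true for each j, and that the selected word satisfies the at most k linear equations defining the image of M.

*The specification.* Put F = x₁ ∨ f, where x₁ is a new variable. Divide the variables of f in any way between the inputs and the other outputs. Every string shorter than n is live, and so is every full string with x₁ = 1. Hence F has no dead ends. Setting x₁ = 0 turns a wDNNF for F into a wDNNF for f that is no larger, and the latter has at least 2ᵏ nodes.

**(iii)** Let

$$U_n=\bigwedge_C(\neg y_C\vee C),$$

where C ranges over the O(n³) clauses with at most three literals on X. An input y selects a 3-CNF, and y is realizable exactly when that 3-CNF is satisfiable. If the Uₙ had equivalent polynomial-size SynNNF circuits, Theorem A(a) would give polynomial-size circuits for 3-SAT, so NP ⊆ P/poly. The Karp–Lipton theorem [11] states that this inclusion collapses the polynomial hierarchy to its second level. ∎

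### 5.2 Refinement

Following [1], a specification G **refines** F if, for every input realizable for F, G has a solution and every solution of G is a solution of F.

**Theorem C.** *A family of specifications has polynomial-size Skolem vectors if and only if it has polynomial-size refinements in SynNNF.*

*Proof.* Suppose G is in SynNNF and refines F. Theorem A(c) gives a Skolem vector for G of size O(n|G|). By the definition of refinement, it is also a Skolem vector for F.

Conversely, let φ be a Skolem vector for F with a circuit of size S. As in [1], put

$$G=\bigwedge_{i=1}^n\bigl((x_i\wedge\varphi_i(Y))\vee(\neg x_i\wedge\neg\varphi_i(Y))\bigr).$$

Pushing negations to the inputs gives an NNF circuit of size O(S+n). For each y, its live strings are exactly the suffixes of φ(y). So G has no dead ends, and its only solution is φ(y). Hence G is in SynNNF and refines F. ∎

Both conversions take polynomial time, so the same equivalence holds for polynomial-time construction.
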